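\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Short proofs of the ignition criterion and of sharp
  thresholds for reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give short proofs of the theorems of Muratov and Zhong on
  bistable, ignition and monostable equations in $\R^N$ with $L^2$
  data. The two main ones say that a solution ignites exactly when its
  energy becomes negative, and that a monotone family of
  symmetric-decreasing data has a single threshold. We obtain the
  first by minimizing the energy below the solution and translating
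  the minimizer, and the second by applying Fatou's lemma along a
  segment of initial data. The first then needs no symmetry. For
  bistable and ignition nonlinearities, the second needs no hypothesis
  on the stationary solutions.
\end{abstract}

\section{Introduction}

This paper returns to the work of Muratov and Zhong \cite{MZ17} on the
Cauchy problem
\begin{gather}
  u_t=\Delta u+f(u),\qquad x\in\R^N,\quad t>0, \label{main}\\
  u(x,0)=\phi(x)\ge0,\qquad \phi\in L^2(\R^N)\cap L^\infty(\R^N).
  \label{initial}
\end{gather}
We always assume that $N\ge1$, that $f\in C^1[0,\infty)$ vanishes at
$0$, at $1$ and at some $\theta_0\in[0,1)$, and that
\begin{equation}\label{f}
  f\le0\ \text{ on }[0,\theta_0]\cup(1,\infty),\qquad
  f>0\ \text{ on }(\theta_0,1),\qquad \int_0^1f(s)\,ds>0.
\end{equation}
The nonlinearity is \emph{monostable} if $\theta_0=0$. When
$\theta_0>0$, it is \emph{bistable} if $f<0$ on $(0,\theta_0)$ and of
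\emph{ignition} type if $f=0$ there. A solution \emph{ignites} if it
tends to $1$ locally uniformly as $t\to\infty$, and \emph{becomes
  extinct} if it tends to $0$ uniformly.

The question of what separates these two outcomes originates with
Kanel' \cite{K64}. For compactly supported data, the transition was
shown to be sharp by Zlato\v{s} \cite{Z06} and by Du and Matano
\cite{DM10} when $N=1$, and by Pol\'a\v{c}ik \cite{P11} in all
dimensions when $f'(0)<0$. Data without compact support on the line
are treated in \cite{MZ13,MP16}. Convergence and quasiconvergence
theorems in $\R^N$, under non-degeneracy conditions on $f$, are in
\cite{DP15,Prad}. A recent account of the subject is given in
\cite{ADHR26}.

The paper \cite{MZ17} allows $L^2$ data, any dimension and degenerate
zeros of $f$. Its main results, both for symmetric-decreasing data,
are the characterization of ignition by the energy
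\cite[Theorem~2]{MZ17} and the sharp bistable threshold derived from
it \cite[Theorem~4]{MZ17}. The first is proved there by passing to an
exponentially weighted energy, tracking a level set in a moving frame,
and truncating the data. The second rests on a H\"older estimate in
time and on the absence of ordered pairs of ground states, whose proof
uses a further gradient flow to construct a third ground state. We
know of no other proofs in this generality.

We replace these steps by two observations.
\begin{enumerate}[1.]
\item If $\psi$ has compact support and negative energy, the minimizer
  of the energy between $0$ and $\psi$ is a subsolution. The solution
  starting from it soon exceeds all its small translates, and so
  spreads at a linear rate.
\item If two threshold data were ordered, the segment joining them
  would consist of threshold data. The derivative of the solution
  along the segment would then tend to infinity at each point of the
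  segment, although its integral stays bounded.
\end{enumerate}
The same tools give the other theorems of \cite{MZ17} at little cost,
so we prove those too. No lemma of \cite{MZ17} or \cite{MZ13} is
assumed, and three hypotheses drop out. The ignition criterion holds
without symmetry. For bistable and ignition nonlinearities the
threshold is sharp even if there is a continuum of ground states,
which answers the question raised after \cite[Theorem~4]{MZ17}.
Finally, hypothesis (V) of \cite[Theorem~6]{MZ17}, that stationary
solutions tending to $\theta_0$ have finite energy, is unnecessary.

Several ingredients are borrowed. Compactly supported subsolutions and
their translates are a classical tool for spreading \cite{AW78,W82};
see \cite{DR} for a recent use of sliding. That a minimizer under an
obstacle is a subsolution is a basic fact about variational
inequalities \cite{KS80}. The comparison of spreading with energy
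dissipation is a condensed form of \cite[Lemma~4.7]{MZ17}, and the
instability of ground states is shown by the usual argument with
$\partial_1v$ (cf.\ \cite{BLP81} and \cite[Lemma~3.4]{MZ17}). Our
second observation is an elementary instance of the principle that
unstable orbits of a monotone system cannot fill an ordered arc
\cite{H88,PT92}. The linearized equation along threshold solutions is
also studied in \cite{P11,N23}. For the upper bound on the speed we
follow \cite{MN08}.

Sec.~\ref{s:state} contains the statements, and Sec.~\ref{s:prelim}
the tools. Ignition and propagation are the subject of
Sec.~\ref{s:prop}, and the bistable threshold that of
Sec.~\ref{s:bist}. Secs.~\ref{s:ign} and~\ref{s:mono} cover the two
remaining types of nonlinearity.

\section{Statement of results}\label{s:state}

Theorems \ref{t:prop}--\ref{t:ign3} contain the theorems of
\cite{MZ17} with the same numbers, and Theorem~\ref{t:mono} contains
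Theorems 7--9 there. We write $u(t)=S_t\phi$ for the solution,
$\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and
$x=(y,z)\in\R^{N-1}\times\R$. Set
\[
  V(u):=-\int_0^uf(s)\,ds,\qquad
  \Phi_c[u]:=\int_{\R^N}e^{cz}\Big(\frac12|\nabla u|^2+V(u)\Big)dx,
  \qquad E:=\Phi_0 .
\]
The energy $E[u(t)]$ is non-increasing, and we denote its limit by
$E_\infty\in[-\infty,\infty)$.

Positive values of $c$ occur only in Theorem~\ref{t:prop}. Let $L^2_c$
and $H^1_c$ be the spaces with weight $e^{cz}$, and define $c^\dag>0$
by
\begin{equation}\label{cdag}
  (c^\dag)^2:=\sup\left\{
    \frac{-2\int_\R e^zV(g)\,dz}{\int_\R e^z|g'|^2\,dz}\ :\
    g\in H^1_1(\R)\setminus\{0\},\ 0\le g\le1\right\}.
\end{equation}
This is the speed of the variational traveling wave of
\cite{MN08,MZ17}, as we check in Sec.~\ref{s:prop}. For
$\delta\in(0,1)$ put $R^+_\delta(t):=\sup\{|x|:u(x,t)>\delta\}$ and
$R^-_\delta(t):=\inf\{|x|:u(x,t)<\delta\}$.

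\begin{thm}[Propagation]\label{t:prop}
  If $u$ ignites, then
  $\liminf_{t\to\infty}R_\delta^\pm(t)/t\ge c^\dag$. If in addition
  $\int e^{c_0x\cdot n}\phi^2\,dx<\infty$ for some $c_0>c^\dag$ and
  every unit vector $n$, then $R^\pm_\delta(t)/t\to c^\dag$.
\end{thm}

\noindent The decay hypothesis is that of \cite{MZ17}: every rotation
of $\phi$ lies in $L^2_{c_0}$. When $N=1$, the reflection has to be
counted among the rotations.

\begin{thm}[Ignition]\label{t:igni}
  For any $\phi$ as in \eqref{initial}, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $u$ ignites;
  \item $u(t_n)\to1$ locally uniformly for some $t_n\to\infty$;
  \item $E_\infty=-\infty$;
  \item $E_\infty<0$;
  \item $u(T)\ge\psi\ge0$ for some $T\ge0$ and some $\psi\in H^1(\R^N)$
    with $E[\psi]<0$.
  \end{enumerate}
\end{thm}

The remaining results concern data with the property
\begin{enumerate}
\item[(SD)] $\phi$ is radial and non-increasing in $|x|$.
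\end{enumerate}
We regard radial functions also as functions of $r=|x|$. By uniqueness
for the radial ODE, the equation $\Delta v+f(v)=0$ in $\R^N$ has at
most one non-negative radial non-increasing solution with $v(0)=\mu$.
When it exists, we call it $v_\mu$. It is a \emph{ground state} if
$v_\mu>0$, $v_\mu(\infty)=0$, $|\nabla v_\mu|\in L^2$ and
$V(v_\mu)\in L^1$. Let $\omega(\phi)$ be the set of locally uniform
limits of $u(t_n)$ with $t_n\to\infty$.

\begin{thm}[Ignition vs.\ Failure]\label{t:omega}
  If (SD) holds and $u$ does not ignite, then $E_\infty\ge0$ and
  $\omega(\phi)=\{v_\mu:a\le\mu\le b\}$ for some $0\le a\le b<1$. In
  particular, all these $v_\mu$ exist.
\end{thm}

In the next four theorems $u_\lambda(t)=S_t\phi_\lambda$, where the
data $\phi_\lambda$, $0\le\lambda\le\lambda^+$, satisfy
\eqref{initial}, (SD) and
\begin{enumerate}
\item[(P1)] $\lambda\mapsto\phi_\lambda$ is continuous in $L^2$;
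\item[(P2)] $\phi_\lambda\le\phi_{\lambda'}$ and
  $\phi_\lambda\ne\phi_{\lambda'}$ whenever $0<\lambda<\lambda'$;
\item[(P3)] $\phi_0=0$ and $E[\phi_{\lambda^+}]<0$.
\end{enumerate}
The following hypothesis from \cite{MZ17} is assumed only where it is
mentioned:
\begin{enumerate}
\item[(TD)] the set
  $\Upsilon:=\{\mu\in(0,1):v_\mu\text{ is a ground state}\}$ is totally
  disconnected.
\end{enumerate}

\begin{thm}[Bistable Threshold]\label{t:bist}
  Let $f$ be bistable. There is $\lambda_*\in(0,\lambda^+)$ with the
  following properties.
  \begin{enumerate}
  \item For $\lambda>\lambda_*$, $u_\lambda$ ignites and
    $E_\infty=-\infty$.
  \item For $\lambda<\lambda_*$, $u_\lambda$ becomes extinct and
    $E_\infty=0$.
  \item For $\lambda=\lambda_*$, each $v\in\omega(\phi_\lambda)$ is a
    ground state with $0<E[v]\le E_\infty$. Under (TD), $u_\lambda(t)$
    converges uniformly to a single $v_{\mu_*}$ with
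    $\mu_*\in\Upsilon$.
  \end{enumerate}
\end{thm}

\begin{thm}[Ignition Threshold: Low Dimensions]\label{t:ign2}
  Let $N\le2$, and let $f$ be of ignition type and convex near
  $\theta_0$. Then parts 1 and 2 of Theorem~\ref{t:bist} hold for some
  $\lambda_*\in(0,\lambda^+)$. For $\lambda=\lambda_*$ we have
  $u_\lambda(t)\to\theta_0$ locally uniformly and $E_\infty\ge0$.
\end{thm}

\begin{thm}[Ignition Threshold: High Dimensions]\label{t:ign3}
  If $N\ge3$ and $f$ is of ignition type, all conclusions of
  Theorem~\ref{t:bist} hold.
\end{thm}

\begin{thm}[Monostable Threshold]\label{t:mono}
  Let $f$ be monostable. There is $\lambda_*\in[0,\lambda^+)$ such that
  $u_\lambda$ ignites exactly for $\lambda>\lambda_*$. Moreover:
  \begin{enumerate}[(a)]
  \item If $N\le2$, or if no $v_\mu$ with $0<\mu<1$ exists, then
    $u_\lambda$ becomes extinct for $\lambda\le\lambda_*$.
  \item If every non-constant $v_\mu$ is a ground state and (TD) holds,
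    then $u_\lambda$ becomes extinct for $\lambda<\lambda_*$, and
    $u_{\lambda_*}(t)$ converges uniformly to $0$ or to some
    $v_{\mu_*}$ with $\mu_*\in\Upsilon$.
  \end{enumerate}
\end{thm}

\section{Preliminaries}\label{s:prelim}

We use the following textbook facts about \eqref{main}; see
\cite{F64,L95,QS07}. Here $M\ge1$ is an upper bound for the data under
consideration and $L:=\max_{[0,M]}|f'|$, so that $|V(s)|\le Ls^2/2$ on
$[0,M]$.
\begin{enumerate}
\item[(F1)] The solution takes values in $[0,M]$, is classical for
  $t>0$, and belongs to
  $C([0,\infty);L^2)\cap C((0,\infty);H^2)\cap C^1((0,\infty);L^2)$.
  For $0<s<t$ we have $E[u(s)]-E[u(t)]=\int_s^t\|u_t\|_2^2$.
\item[(F2)] $S_t$ commutes with isometries of $\R^N$ and preserves
  (SD). If $\phi\le\phi'$ and $\phi\ne\phi'$, then
  $S_t\phi<S_t\phi'$ everywhere for $t>0$. For any two data,
  $|S_t\phi-S_t\phi'|\le e^{Lt}e^{t\Delta}|\phi-\phi'|$.
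\item[(F3)] $\nabla u$ is bounded for $t\ge1$. If $x_n\in\R^N$ and
  $t_n\to\infty$, a subsequence of $u(x_n+\cdot,t_n+\cdot)$ converges
  locally uniformly, together with its spatial gradient, to a solution
  on $\R^N\times\R$.
\end{enumerate}
Since $1+e^{t\Delta}\phi$ is a supersolution and $\phi\in L^2$, we also
have
\begin{equation}\label{sup}
  \limsup_{t\to\infty}\|u(t)\|_\infty\le1 .
\end{equation}
We write $\chi_R(x):=\min\{1,(R+1-|x|)_+\}$ for a cutoff function.

The first lemma turns negative energy into a pointwise lower bound.
Only its case $c=0$ is needed for Theorems \ref{t:igni}--\ref{t:mono}.

\begin{lemma}\label{l:obst}
  Let $c\ge0$, and let $\psi\in H^1\cap L^\infty$ be non-negative and
  compactly supported, with $\Phi_c[\psi]<0$. Then there is $w$ such
  that $0\le w\le\psi$, $\|w\|_\infty>\theta_0$ and
  $(S_tw)(y,z+ct)\ge w(y,z)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
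  Let $w$ minimize $\Phi_c$ over $\{w\in H^1:0\le w\le\psi\}$. It
  exists by the direct method, as all competitors are supported in one
  ball. Since $\Phi_c[w]<0$ and $V\ge0$ on $[0,\theta_0]$, we have
  $\|w\|_\infty>\theta_0$.

  Put $\tilde u(y,z,t):=(S_tw)(y,z+ct)$ and $\eta:=(w-\tilde u(t))_+$.
  As $0\le\eta\le w$, the function $w-\eps\eta$ is a competitor for
  $0\le\eps\le1$. Hence, for $t>0$,
  \[
    \int e^{cz}\big(\nabla w\cdot\nabla\eta-f(w)\eta\big)\,dx\le0
    =\int e^{cz}\big(\tilde u_t\eta+\nabla\tilde u\cdot\nabla\eta
    -f(\tilde u)\eta\big)\,dx ,
  \]
  where the equality comes from
  $\tilde u_t=\Delta\tilde u+c\tilde u_z+f(\tilde u)$. Subtracting
  gives $\frac{d}{dt}\int e^{cz}\eta^2\le2L\int e^{cz}\eta^2$. Since
  $\eta$ vanishes at $t=0$, it vanishes for all $t$.
\end{proof}

\begin{lemma}\label{l:one}
  Suppose that $u(x,t)\ge m$ for $|x|\le c(t-T)$, where $m>\theta_0$
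  and $c>0$. Then $\sup_{|x|\le c't}|u(x,t)-1|\to0$ for each
  $c'\in(0,c)$.
\end{lemma}

\begin{proof}
  We may take $m<1$. If $t_n\to\infty$ and $|x_n|\le c't_n$, any limit
  in (F3) is at least $m$ on $\R^N\times\R$. Compare it with the
  solution of $\dot\xi=f(\xi)$, $\xi(-\tau)=m$, and let
  $\tau\to\infty$. This shows that the limit is at least $1$, and by
  \eqref{sup} it equals $1$.
\end{proof}

The other two lemmas are needed only for the threshold theorems.

\begin{lemma}\label{l:unst}
  For each ground state $v$ there are $R,\nu>0$ and a function $\eta$,
  positive in $B_R$ and zero on $\partial B_R$, such that
  $\Delta\eta+f'(v)\eta=2\nu\eta$ in $B_R$.
\end{lemma}

\begin{proof}
  Let $Q[\eta]:=\int(|\nabla\eta|^2-f'(v)\eta^2)\,dx$. The function
  $p:=\partial_1v\in L^2$ solves $\Delta p+f'(v)p=0$, so $p\in H^2$ and
  $Q[p_+]=0$. If $Q$ were non-negative on $H^1$, then $p_+$ would
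  minimize $Q$ and solve the same equation. The strong maximum
  principle forbids this, since $p_+\not\equiv0$ vanishes for $x_1>0$.
  So $Q$ is negative on some function supported in a ball $B_R$. Take
  for $\eta$ the principal Dirichlet eigenfunction in that ball.
\end{proof}

\begin{lemma}[Pohozaev identity]\label{l:poh}
  Let $u$ be a radial solution of \eqref{main}--\eqref{initial}, and put
  $H:=\frac12u_r^2+V(u)$. For $t,\rho>0$,
  \begin{equation}\label{poh}
    \int_{\R^N}\min\{r,\rho\}\,u_ru_t\,dx
    =\int_{B_\rho}(NH-u_r^2)\,dx
    +(N-1)\int_{\R^N\setminus B_\rho}\frac\rho r\,H\,dx .
  \end{equation}
  Also, $NE[v]=\|\nabla v\|_2^2>0$ for every ground state $v$.
\end{lemma}

\begin{proof}
  For a Lipschitz function $\xi(r)$, the equation gives
  \[
    \partial_r\Big[r^{N-1}\xi\big(V(u)-\tfrac12u_r^2\big)\Big]
    =r^{N-1}\Big[\big(\xi'+\tfrac{N-1}r\xi\big)H-\xi'u_r^2
    -\xi u_ru_t\Big].
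  \]
  If $0\le\xi\le r$, the bracket on the left vanishes at $r=0$. It also
  tends to zero along a sequence $r\to\infty$, because
  $u_r^2,V(u)\in L^1(\R^N)$. Integrate with $\xi=\min\{r,\rho\}$ for the
  first claim, and with $u=v$, $\xi=r$ for the second.
\end{proof}

\section{Propagation: Proof of Theorems \ref{t:prop}, \ref{t:igni} and
  \ref{t:omega}}\label{s:prop}

\begin{proof}[Proof of Theorem~\ref{t:igni}]
  Clearly (i)$\Rightarrow$(ii) and
  (iii)$\Rightarrow$(iv)$\Rightarrow$(v). Fix $\alpha\in(0,1)$ with
  $V(\alpha)<0$, and then $R$ so large that
  \begin{equation}\label{seed}
    E[\alpha\chi_R]=V(\alpha)|B_R|+O(R^{N-1})<0 .
  \end{equation}
  The choice $\psi=\alpha\chi_R$ shows that (ii)$\Rightarrow$(v). It
  remains to deduce (i) and (iii) from (v).

  Since $E[\chi_\rho\psi]\to E[\psi]$ as $\rho\to\infty$, we may assume
  that $\psi$ has compact support. Take $w$ from Lemma~\ref{l:obst}
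  with $c=0$. Then $S_tw\ge w$, so $S_tw$ is non-decreasing in $t$.
  Moreover $S_1w\ne w$, because $S_1w$ is positive everywhere. Hence
  $S_2w>S_1w\ge w$. As $S_1w$ and $S_2w$ are continuous and $w$ has
  compact support, there is $\delta>0$ such that
  $S_2w\ge w(\cdot-h)$ for $|h|\le\delta$. By induction,
  \[
    u(T+t)\ge S_tw\ge S_{2n}w\ge w(\cdot-h)
    \qquad\text{for } t\ge2n,\ |h|\le n\delta .
  \]
  Let $x_0$ be a Lebesgue point of $w$ with $m:=w(x_0)>\theta_0$. Then
  $u(x,T+t)\ge m$ for $|x-x_0|\le\delta(t/2-1)$. This gives (i), by
  Lemma~\ref{l:one}. It also gives
  $\liminf_{t\to\infty}t^{-N}\|u(t)\|_2^2>0$.

  On the other hand, (F1) and the Cauchy--Schwarz inequality yield
  \begin{equation}\label{cs}
    \|u(t)-u(s)\|_2^2\le(t-s)\big(E[u(s)]-E_\infty\big),\qquad 0<s<t.
  \end{equation}
  Dividing by $t$ and letting first $t\to\infty$ and then
  $s\to\infty$, we find
  \begin{equation}\label{slow}
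    E_\infty>-\infty\quad\Longrightarrow\quad\|u(t)\|_2^2=o(t).
  \end{equation}
  Since $N\ge1$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:omega}]
  By Theorem~\ref{t:igni}, $E_\infty\ge0$. By (F3) and \eqref{cs},
  every sequence $t_n\to\infty$ has a subsequence along which
  \begin{equation}\label{quasi}
    u(x,t_n+s)\to v(x)\quad\text{locally uniformly in }
    (x,s)\in\R^N\times\R,
  \end{equation}
  with $v$ stationary. By (SD), $v=v_\mu$ with $\mu=\lim u(0,t_n)$. The
  limit points of the continuous function $u(0,t)$ form an interval
  $[a,b]$, and $b\le1$ by \eqref{sup}. Since $v_1\equiv1$,
  Theorem~\ref{t:igni} excludes $b=1$.
\end{proof}

The next proof is not used in the later sections.

\begin{proof}[Proof of Theorem~\ref{t:prop}]
  The identity $c\int e^{cz}g^2=-2\int e^{cz}gg_z$ implies
  \begin{equation}\label{hardy}
    c^2\int e^{cz}g^2\le4\int e^{cz}g_z^2,\qquad g\in H^1_c .
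  \end{equation}
  So the supremum in \eqref{cdag} is finite. It is positive because
  $V(1)<0$: let $g$ approximate the indicator of an interval. In one
  dimension,
  \begin{equation}\label{scale}
    c\,\Phi_c[g(c\,\cdot)]
    =\int_\R e^z\Big(\frac{c^2}2|g'|^2+V(g)\Big)dz .
  \end{equation}
  In \cite{MZ17} the speed is defined as the value of $c$ for which
  $\Phi_c$ has a non-zero minimizer among functions on $\R$ with values
  in $[0,1]$. Translations multiply $\Phi_c$ by arbitrary positive
  factors, so the minimum is zero. By \eqref{scale}, that value of $c$
  is our $c^\dag$.

  \emph{Lower bound.} Let $0<c<c^\dag$. Then \eqref{scale} is negative
  for some $g\ge0$, which by approximation may be taken compactly
  supported with $\max g<1$. For large $R$, the function
  $\psi:=\chi_R(y)g(cz)$ has $\Phi_c[\psi]<0$, as in \eqref{seed} (omit
  $\chi_R$ if $N=1$). Take $w$ from Lemma~\ref{l:obst} and translate it
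  so that $0$ is a Lebesgue point with $m:=w(0)>\theta_0$. Since $u$
  ignites, there is $T$ such that $u(s)\ge w\circ A$ for all $s\ge T$
  and $A\in O(N)$. Hence $u(c\tau n,s+\tau)\ge m$ for all $s\ge T$,
  $\tau\ge0$ and unit vectors $n$. That is, $u(x,t)\ge m$ for
  $|x|\le c(t-T)$. Apply Lemma~\ref{l:one} and let $c\uparrow c^\dag$.

  \emph{Upper bound.} Let $c^\dag<c<c_0$, so that
  $\phi\in L^2\cap L^2_{c_0}\subset L^2_c$, and put
  $\tilde u(y,z,t):=u(y,z+ct,t)$. By the weighted form of (F1) (see
  \cite{L95,MN12}), $\tilde u(t)\in H^1_c$ and $\Phi_c[\tilde u(t)]$ is
  non-increasing for $t>0$. Apply \eqref{cdag}, rescaled, to
  $\min\{\tilde u,1\}$ on each line $y=\text{const}$. Since
  $V(s)\ge V(1)$ for $s\ge1$, we get
  \[
    \frac12\Big(1-\frac{(c^\dag)^2}{c^2}\Big)\int e^{cz}\tilde u_z^2\,dx
    \le\Phi_c[\tilde u(t)]\le\Phi_c[\tilde u(1)],\qquad t\ge1 .
  \]
  By \eqref{hardy}, $\int e^{c(z-ct)}u^2\,dx$ is bounded. If
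  $u(x,t)>\delta$, then by (F3) $u(t)>\delta/2$ on a ball of fixed
  radius about $x$, so $z\le ct+C$. Likewise $x\cdot n\le ct+C_n$ for
  each unit vector $n$. Using finite nets of directions and letting
  $c\downarrow c^\dag$, we obtain
  $\limsup R^+_\delta(t)/t\le c^\dag$. Finally,
  $R^-_\delta\le R^+_{\delta/2}$.
\end{proof}

\section{Bistable nonlinearities: Proof of Theorem \ref{t:bist}}
\label{s:bist}

Call $\phi$ a \emph{threshold datum} if it satisfies \eqref{initial}
and (SD) and its solution neither ignites nor becomes extinct. The
three statements that precede the proof of Theorem~\ref{t:bist} hold
for every $f$ in \eqref{f}. The first concerns the linearized equation
\begin{equation}\label{lin}
  \zeta_t=\Delta\zeta+f'(u)\zeta ,
\end{equation}
whose solutions are understood to be bounded on bounded time
intervals.

\begin{lemma}\label{l:grow}
  Let $\phi$ be a threshold datum such that $\omega(\phi)$ consists of
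  ground states. Then $\zeta(0,t)\to\infty$ for every positive solution
  of \eqref{lin}.
\end{lemma}

\begin{proof}
  For $v\in\omega(\phi)$ take $R,\nu,\eta$ from Lemma~\ref{l:unst},
  with $\max\eta=1$ and $\eta$ extended by zero. The condition
  $\max_{\overline B_R}|f'(g)-f'(v)|<\nu$ on $g$ defines an open
  neighborhood of $v$ in the locally uniform topology. Finitely many of
  these neighborhoods, say $\mathcal U_j$ with data $R_j,\nu_j,\eta_j$,
  cover the compact set $\omega(\phi)$. Let $B$ be the largest of the
  balls $\overline B_{R_j}$, and put
  \[
    \nu_0:=\min_j\nu_j,\qquad
    \kappa:=e^{-L}\min_j\min_Be^{\Delta}\eta_j>0,\qquad
    m(t):=\min_B\zeta(\cdot,t).
  \]
  Fix $\tau>0$ with $\kappa e^{\nu_0\tau}\ge2$. By \eqref{quasi}, for
  each large $t$ the arc $u([t,t+\tau])$ lies in a single
  $\mathcal U_j$. Then $m(t)e^{\nu_0(s-t)}\eta_j$ is a subsolution of
  \eqref{lin} in $B_{R_j}$ for $s\in[t,t+\tau]$, so
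  $\zeta(t+\tau)\ge m(t)e^{\nu_0\tau}\eta_j$. Since
  $\zeta(t+\tau+1)\ge e^{-L}e^\Delta\zeta(t+\tau)$, we get
  $m(t+\tau+1)\ge2m(t)$ for all large $t$. As $m$ is positive and
  continuous, $m(t)\to\infty$.
\end{proof}

\begin{prop}\label{p:sharp}
  Suppose that $\omega(\phi)$ consists of ground states for every
  threshold datum $\phi$. Then no two distinct threshold data are
  ordered.
\end{prop}

\begin{proof}
  Let $\phi^0\le\phi^1$ be distinct threshold data. By comparison,
  $\phi^s:=(1-s)\phi^0+s\phi^1$ is a threshold datum for each
  $s\in[0,1]$. Let $u^s$ be its solution. The quotient
  $(u^{s+h}-u^s)/h$ has initial value $\phi^1-\phi^0$ and solves a
  linear heat equation whose potential, by (F2), tends to $f'(u^s)$
  uniformly on bounded time intervals as $h\to0$. So
  $\zeta^s:=\partial_su^s$ exists, depends continuously on $s$, and
  solves \eqref{lin} along $u^s$ with that initial value. In particular,
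  $\zeta^s>0$ for $t>0$. By Fatou's lemma,
  \begin{equation}\label{fatou}
    \int_0^1\liminf_{t\to\infty}\zeta^s(0,t)\,ds
    \le\liminf_{t\to\infty}\big(u^1(0,t)-u^0(0,t)\big).
  \end{equation}
  The right side is finite, while the left side is infinite by
  Lemma~\ref{l:grow}.
\end{proof}

\begin{lemma}\label{l:sets}
  There is $\lambda_1\in[0,\lambda^+)$ such that $u_\lambda$ ignites
  exactly for $\lambda>\lambda_1$. If $\theta_0>0$, there is also
  $\lambda_0\in(0,\lambda_1]$ such that $u_\lambda$ becomes extinct
  exactly for $\lambda<\lambda_0$, and $E_\infty=0$ for these
  $\lambda$. For any threshold datum, $u(0,t)>\theta_0$ for all $t>0$.
\end{lemma}

\begin{proof}
  By (P1), (P2) and (F2), for $T>0$ the map
  $\lambda\mapsto u_\lambda(T)$ is monotone and continuous into
  $L^\infty$. By Theorem~\ref{t:igni} and \eqref{seed}, $u_\lambda$
  ignites if and only if $u_\lambda(T)>\alpha$ on $\overline B_{R+1}$
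  for some $T>0$. This condition is open in $\lambda$. By (P3) and
  Theorem~\ref{t:igni}, it holds at $\lambda^+$ and fails at $0$. This
  gives $\lambda_1$.

  If $\|u(T)\|_\infty\le\theta_0$, then
  $u(T+t)\le e^{t\Delta}u(T)\to0$ in $L^2\cap L^\infty$. This proves
  the last assertion. For $\theta_0>0$ it also shows that extinction is
  equivalent to the open condition that $\|u(T)\|_\infty<\theta_0$ for
  some $T>0$, which gives $\lambda_0$. In that case $\int V(u)\,dx\to0$
  and $\frac d{dt}\|u\|_2^2\le-2\|\nabla u\|_2^2$ for $t>T$. So
  $\|\nabla u\|_2\to0$ along a sequence of times, and $E_\infty=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bist}]
  Let $\phi$ be any threshold datum, and let
  $u(t_n)\to v\in\omega(\phi)$. By Theorem~\ref{t:omega} and
  Lemma~\ref{l:sets}, $\theta_0\le v(0)<1$, so $v>0$ by the strong
  maximum principle. The constant $v(\infty)$ is a limit of translates
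  of $v$, hence a zero of $f$, hence $0$ or $\theta_0$. Now $V>0$ on
  $(0,\theta^*)$ for some $\theta^*>\theta_0$. Choose $R$ with
  $v(R)<\theta^*$. By (SD), $V(u(t_n))\ge0$ outside $B_R$ for large
  $n$. Therefore (F3) and Fatou's lemma give
  \begin{equation}\label{finite}
    |\nabla v|\in L^2,\qquad V(v)\in L^1,\qquad E[v]\le E_\infty .
  \end{equation}
  As $V(\theta_0)>0$, this forces $v(\infty)=0$. Thus $v$ is a ground
  state.

  In Lemma~\ref{l:sets}, both $\phi_{\lambda_0}$ and $\phi_{\lambda_1}$
  are threshold data. Proposition~\ref{p:sharp} and (P2) now give
  $\lambda_0=\lambda_1=:\lambda_*$. The statements about the energy
  follow from Theorem~\ref{t:igni}, Lemmas \ref{l:sets}
  and~\ref{l:poh}, and \eqref{finite}. For $\lambda=\lambda_*$, the
  interval $[a,b]$ of Theorem~\ref{t:omega} lies in $\Upsilon$, so under
  (TD) it is a point $\mu_*$. The convergence to $v_{\mu_*}$ is uniform,
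  because $u_{\lambda_*}(t)$ is radially non-increasing and
  $v_{\mu_*}(\infty)=0$.
\end{proof}

\section{Ignition nonlinearities: Proof of Theorems \ref{t:ign2} and
  \ref{t:ign3}}\label{s:ign}

For $N\le2$, a linear comparison takes the place of the nonlinear
comparison lemma of Zlato\v{s} \cite{Z06} on which \cite{MZ17} relies.

\begin{proof}[Proof of Theorem~\ref{t:ign2}]
  For a threshold datum, each $v\in\omega(\phi)$ is bounded and
  superharmonic, hence constant since $N\le2$. This constant is a zero
  of $f$ in $[\theta_0,1)$. So $u(t)\to\theta_0$ locally uniformly, and
  $E_\infty\ge0$ by Theorem~\ref{t:omega}.

  The function $f$ is convex on $[0,\theta_1]$ for some
  $\theta_1>\theta_0$, and by (SD) we have $u\le\theta_1$ from some time
  $T>0$ on. From then on $q:=u-\theta_0/2$ satisfies
  \[
    q_t-\Delta q=f(u)-f(\theta_0/2)\le f'(u)\,q .
  \]
  Let $\zeta$ be a positive solution of \eqref{lin}. As $q(T)$ is
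  negative outside a ball, $\zeta\ge\eps q$ at time $T$ for some
  $\eps>0$, and hence at all later times. Thus
  $\liminf_{t\to\infty}\zeta(0,t)>0$. For two distinct ordered
  threshold data, the left side of \eqref{fatou} would therefore be
  positive and the right side zero. So $\lambda_0=\lambda_1$ in
  Lemma~\ref{l:sets}.
\end{proof}

For $N\ge3$, the point is to exclude limits $v\ge\theta_0$. This is
done with hypothesis (V) in \cite{MZ17}, and with zero numbers in
\cite{Zh26} for the porous medium equation with compactly supported
data. We use \eqref{poh} instead.

\begin{proof}[Proof of Theorem~\ref{t:ign3}]
  Let $\phi$ be a threshold datum and $t\ge1$. By Lemma~\ref{l:sets}
  there is $\rho>0$ with $u(\rho,t)=\theta_0$. For any such $\rho$ we
  have $H=\frac12u_r^2$ outside $B_\rho$, so the right side of
  \eqref{poh} is at most $NE[u(t)]-\frac12\|\nabla u\|_2^2$. Hence
  \[
    \tfrac12\|\nabla u\|_2^2\le NE[u(1)]+\rho\|u_t\|_2\|\nabla u\|_2 .
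  \]
  Since $u\ge\theta_0$ in $B_\rho$, the Sobolev inequality gives
  $\rho^{N-2}\le C\|\nabla u\|_2^2$. Together these yield
  $\rho^{N-2}\le A(1+\rho^2\|u_t\|_2^2)$ with $A\ge1$ independent of
  $t$. Define $\rho_0>1$ by $\rho_0^{N-2}=2A$. Then
  \begin{equation}\label{diss}
    \rho\ge\rho_0\quad\Longrightarrow\quad
    \|u_t(t)\|_2^2\ge\frac{\rho^{N-4}}{2A}\ge\frac1{2A\rho}.
  \end{equation}

  We have $\int_1^\infty\|u_t\|_2^2<\infty$, since $E_\infty\ge0$.
  Applying (F2) to time translates of $u$ gives
  $\|u_t(t)\|_2^2\le e^{2L}\int_{t-1}^t\|u_t\|_2^2\to0$. So by
  \eqref{diss}, the continuous function $u(\rho_0,t)-\theta_0$ has no
  zeros for large $t$. Suppose that it is eventually positive. Then
  $\rho_0\le\rho\le\rho^N\le C\|u(t)\|_2^2\le Ct$ for large $t$, by
  \eqref{slow}. Now \eqref{diss} gives
  $\int_1^\infty\|u_t\|_2^2=\infty$, a contradiction.

  Thus $V(u(t))=0$ outside $B_{\rho_0}$ for large $t$. It follows that
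  \eqref{finite} holds for each $v\in\omega(\phi)$, and that
  $\frac12\|\nabla u(t)\|_2^2\le E[u(1)]+|V(1)|\,|B_{\rho_0}|$. By the
  Sobolev inequality and Fatou's lemma, $v\in L^{2N/(N-2)}$, so
  $v(\infty)=0$. Since $v(0)\ge\theta_0$, $v$ is a ground state. The
  second paragraph of the proof of Theorem~\ref{t:bist} now applies
  without change.
\end{proof}

\section{Monostable nonlinearities: Proof of Theorem \ref{t:mono}}
\label{s:mono}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
  Take $\lambda_*:=\lambda_1$ from Lemma~\ref{l:sets}. Any $v_\mu$ with
  $0<\mu<1$ is bounded, superharmonic and non-constant, so none exists
  when $N\le2$. In case (a), Theorem~\ref{t:omega} therefore gives
  $\|u_\lambda(t)\|_\infty=u_\lambda(0,t)\to0$ for
  $\lambda\le\lambda_*$.

  In case (b), the interval of Theorem~\ref{t:omega} always lies in
  $\Upsilon\cup\{0\}$, so it is a point. Thus the solution from any
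  threshold datum converges uniformly to a ground state. If $u_\lambda$
  did not become extinct for some $\lambda<\lambda_*$, then
  $\lambda>0$, and $\phi_\lambda\le\phi_{\lambda_*}$ would be distinct
  threshold data. This contradicts Proposition~\ref{p:sharp}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Prad} P. Pol\'a\v{c}ik, On bounded radial solutions of
  parabolic equations on $\R^N$: Quasiconvergence for initial data with
  a stable limit at infinity, and its sequel, Large-time behavior of
  bounded radial solutions of parabolic equations on $\R^N$: Part II.
  Available from the author's web page, University of Minnesota.
\end{thebibliography}

\end{document}
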